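\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{section}

\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Type}{\mathbf{Type}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\RFun}{\mathbf{RFun}}
\newcommand{\Univ}{\mathbf{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\mi}{\mathsf{i}}
\newcommand{\mj}{\mathsf{j}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\cosem}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\begin{frontmatter}

\title{Comodule Representations Without Diagram Chasing}
\author{Claude}
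\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahman and Bauer's theory of second-order functionals rests on two theorems: the functionals representable by a comodule form a category, and a weak Mendler-style algebra on a universe induces a monad on containers. We give simpler proofs of both, in full generality and by the same method. In each case we find a class of maps that is evidently closed under composition, and split the maps of interest into two factors. That a factor belongs to the class is then literally one of the axioms. The proofs also yield a characterisation of the representable functionals, and show that every monad on containers lying over a monad on shapes comes from a unique weak Mendler-style algebra.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A well-founded tree of questions and answers describes a functional $\mathbb{N}^\mathbb{N} \to \mathbb{N}$: we put questions to the argument until we reach a leaf, which holds the result. Ahman and Bauer~\cite{AB} turned this picture into a general theory, in which a monad on containers specifies the permitted ways of asking, and a comodule specifies how an argument responds.

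Two theorems support the theory. The first says that representable functionals form a category~\cite[Theorem~5.4]{AB}. It comes with a full, product-preserving functor from the opposite of the Kleisli category~\cite[Proposition~5.5]{AB}. The second constructs a monad on containers from a monad on shapes and a weak Mendler-style algebra~\cite[Theorem~6.3]{AB}, and is the source of many of the examples. The original proofs consist of seven diagram chases. The two largest deal with composition, and in each of them several axioms are fitted together to compare two composites built from an arbitrary pair of Kleisli maps.

We show that there is no need to fit these axioms together. A comodule has a naturality law and a multiplication law, and a weak Mendler-style algebra has a naturality law and an associativity law. In both cases, \emph{the two laws state one and the same property of two different maps}. The property is preserved by composition, and the composite of the two maps is the one we care about. This observation replaces both of the large diagrams. The original proofs are elementary and ours use the same axioms, so what we save is the reasoning that connects them. The two short unit laws in the second theorem are checked as in~\cite{AB}.

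After fixing notation in Section~\ref{sec:prelim}, we prove the first theorem and its complements in Section~\ref{sec:tracked}. Section~\ref{sec:monads} proves the second theorem, and then reads the proof backwards to obtain a converse. We discuss the origins of the method in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}. No result of~\cite{AB} is assumed.

\section{Preliminaries on Containers, Monads, and Comodules}
\label{sec:prelim}

As in~\cite{AB}, the ambient theory is extensional type theory, and types may be read as sets. We fix a universe~$\Univ$, which is allowed to be all of~$\Type$.

\subsection{Families and Containers}

A map $h : P \to P'$ between families $P, P' : A \to \Univ$ consists of maps $h_a : P\,a \to P'a$, one for each $a : A$. Substitution along $f : A' \to A$ is written $P[f] \defeq P \circ f$ and $h[f]_a \defeq h_{f a}$. It preserves identities and composition, and $h[f][f'] = h[f \circ f']$.

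The objects of $\Cont(\Univ)$ are the \emph{containers} $A \lhd P$, with a type $A$ of shapes and a family $P : A \to \Univ$ of positions. A morphism $f \lhd g : A \lhd P \to B \lhd Q$ has a shape map $f : A \to B$ and a position map $g : Q[f] \to P$. Composition is given by
\[
  (k \lhd l) \circ (f \lhd g) \defeq (k \circ f) \lhd (g \circ l[f]).
\]
We write $\Cont$ for $\Cont(\Type)$. The functor $\cosem{-} : \Cont^\op \to \Type$ is defined by
\[
  \cosem{A \lhd P} \defeq \textstyle\prod_{a : A} P\,a,
  \qquad
  \cosem{f \lhd g}\,h \defeq \lambda a.\, g_a (h (f a)).
\]
The coproduct of $A \lhd P$ and $B \lhd Q$ has shapes $A + B$ and positions defined by cases, and the initial container has no shapes. Hence $\cosem{-}$ takes finite coproducts to products.

\subsection{Monads and Comodules}

A \emph{monad} on a category $\CC$ provides objects $TX$, morphisms $\eta_X : X \to TX$, and an extension $x^\dagger : TX \to TY$ of each $x : X \to TY$, subject to
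\[
  \eta_X^\dagger = \id, \qquad
  x^\dagger \circ \eta_X = x, \qquad
  y^\dagger \circ x^\dagger = (y^\dagger \circ x)^\dagger .
\]
Put $Tv \defeq (\eta \circ v)^\dagger$ and $\mu_X \defeq \id_{TX}^\dagger$. As usual~\cite{Manes}, the laws make $T$ a functor and $\eta$ natural, and give $x^\dagger = \mu \circ Tx$ and $(x \circ v)^\dagger = x^\dagger \circ Tv$. The Kleisli category $\CC_T$ has the morphisms $X \to TY$ as its arrows from $X$ to~$Y$, with identities~$\eta$ and composites $y^\dagger \circ x$.

A \emph{right $T$-comodule} is a functor $\Phi : \CC^\op \to \DD$ equipped with morphisms $\mc_X : \Phi X \to \Phi TX$ such that, for all $v : Y \to X$,
\begin{align}
  \mc_Y \circ \Phi v &= \Phi T v \circ \mc_X, \tag{C1}\label{C1}\\
  \mc_{TX} \circ \mc_X &= \Phi \mu_X \circ \mc_X, \tag{C2}\label{C2}\\
  \Phi \eta_X \circ \mc_X &= \id. \tag{C3}\label{C3}
\end{align}

\section{Representable Functionals as Tracked Functionals}
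\label{sec:tracked}

Fix a monad $T$ on $\CC$ and a right $T$-comodule $(\Phi, \mc)$. The category $\Fun$ has the same objects as~$\CC$, and its morphisms from $X$ to $Y$, called \emph{functionals}, are all the morphisms $\Phi X \to \Phi Y$. A functional is \emph{representable} if it equals
\[
  \FF(x) \defeq \Phi x \circ \mc_X
\]
for some $x : Y \to TX$. Taking $\CC = \Cont$ and $\Phi = \cosem{-}$ gives~\cite[Definition~5.3]{AB}. The effectful and propositional variants in~\cite[Sections~7 and~8]{AB} are other choices of $\CC$ and~$\Phi$.

In the case of trees, a representation of $F$ translates a single question about $F\,h$ into a tree of questions about~$h$. This asymmetry is the reason why composing representations takes work. We remove it by asking for a translation of trees into trees.

\begin{defn}
A morphism $u : TY \to TX$ \emph{tracks} a functional $F : \Phi X \to \Phi Y$ when $\mc_Y \circ F = \Phi u \circ \mc_X$:
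\[
  \xymatrix@C=4em@R=2em{
    \Phi X \ar[r]^-{F} \ar[d]_-{\mc_X} & \Phi Y \ar[d]^-{\mc_Y} \\
    \Phi TX \ar[r]_-{\Phi u} & \Phi TY
  }
\]
A functional is \emph{tracked} if some morphism tracks it.
\end{defn}

\begin{thm}
\label{thm:category}
The representable functionals are precisely the tracked ones, and they form a subcategory $\RFun$ of $\Fun$.
\end{thm}

\begin{proof}
Identities track identities, and if $u$ tracks $F$ and $v$ tracks $G$, then $u \circ v$ tracks $G \circ F$. So the tracked functionals form a subcategory.

Law~\eqref{C1} says that $Tx$ tracks $\Phi x$, and law~\eqref{C2} says that $\mu_X$ tracks~$\mc_X$. Therefore $\FF(x) = \Phi x \circ \mc_X$ is tracked, namely by $\mu_X \circ Tx = x^\dagger$. Conversely, if $u$ tracks~$F$, then $F = \Phi\eta_Y \circ \mc_Y \circ F = \FF(u \circ \eta_Y)$ by~\eqref{C3}.
\end{proof}

The rest of the structure follows quickly. The hypothesis on products in the next statement holds for $\cosem{-}$, as we saw in Section~\ref{sec:prelim}.

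\begin{prop}
\label{prop:functor}
The assignment $\FF$ is a full functor $\CC_T^\op \to \RFun$ that is the identity on objects. If $\CC$ has finite coproducts and $\Phi$ takes them to products, then both categories have finite products and $\FF$ preserves them.
\end{prop}

\begin{proof}
We have $\FF(\eta) = \id$ by~\eqref{C3}, and $\FF(y) \circ \FF(x) = \FF(x^\dagger \circ y)$ because $x^\dagger$ tracks~$\FF(x)$. Fullness is the definition of $\RFun$.

Let $\iota_r : Y_r \to Y$, for $1 \leq r \leq n$ and $n \geq 0$, be a coproduct in~$\CC$. Since $x^\dagger \circ \eta \circ \iota_r = x \circ \iota_r$, the maps $\eta \circ \iota_r$ form a coproduct in~$\CC_T$, that is, a product in~$\CC_T^\op$. Their images $\FF(\eta \circ \iota_r) = \Phi\iota_r$ form a product in $\Fun$ by hypothesis. This is also a product in the subcategory $\RFun$, because the tuple of representable functionals $\FF(x_1), \ldots, \FF(x_n)$ is $\FF(x)$, where $x$ is determined by $x \circ \iota_r = x_r$. Indeed, $\Phi\iota_r \circ \FF(x) = \FF(x \circ \iota_r)$.
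\end{proof}

\section{Monads from Weak Mendler-Style Algebras}
\label{sec:monads}

Let $M$ be a monad on $\Type$. We use $\eta$ and $(-)^\dagger$ both for $M$ and for the monad to be built from it, as the types tell them apart.

An example to keep in mind is the finite powerset monad, with $P^\star S \defeq \prod_{a \in S} P\,a$ the type of tables of answers to a finite set $S$ of questions. A table for a singleton gives an answer, and a table for a union gives a table of tables. These two operations are the maps $\mi$ and $\mj$ below.

\subsection{The Algebras}

The following is~\cite[Definition~6.2]{AB}, with its diagrams written as equations between maps of families.

\begin{defn}
A \emph{weak Mendler-style $M$-algebra} on $\Univ$ assigns to each family $P : A \to \Univ$ a family $P^\star : MA \to \Univ$, and to each map $h : P \to P'$ a map $h^\star : P^\star \to P'^\star$. It also provides maps
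\[
  \mi_P : P^\star[\eta] \to P,
  \qquad
  \mj_{Q,f} : Q^\star[f^\dagger] \to (Q^\star[f])^\star,
\]
for all $Q : B \to \Univ$ and $f : A \to MB$. These satisfy
\begin{align}
  \id^\star = \id, \qquad (h' \circ h)^\star &= h'^\star \circ h^\star, \tag{A1}\label{A1}\\
  \mi_{P'} \circ h^\star[\eta] &= h \circ \mi_P, \tag{A2}\label{A2}\\
  (\mi_P)^\star \circ \mj_{P,\eta} &= \id, \tag{A3}\label{A3}\\
  \mi_{Q^\star[f]} \circ \mj_{Q,f}[\eta] &= \id, \tag{A4}\label{A4}\\
  \mj_{Q,f} \circ l^\star[f^\dagger] &= (l^\star[f])^\star \circ \mj_{Q',f}, \tag{A5}\label{A5}\\
  \mj_{R^\star[k],f} \circ \mj_{R,k}[f^\dagger] &= (\mj_{R,k}[f])^\star \circ \mj_{R,\,k^\dagger \circ f}, \tag{A6}\label{A6}
\end{align}
for all $h' : P' \to P''$, $l : Q' \to Q$, $k : B \to MC$, and $R : C \to \Univ$. The monad laws for $M$ ensure that the equations are well typed.
\end{defn}

In~\cite{AB}, \eqref{A5} is listed as a naturality condition and \eqref{A6} as a coherence pentagon. Written as above, they are visibly the same equation, once for $l^\star$ and once for~$\mj_{R,k}$.

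\subsection{The Monad Laws}

\begin{thm}
\label{thm:monad}
Every weak Mendler-style $M$-algebra on $\Univ$ induces a monad on $\Cont(\Univ)$, with
\begin{gather*}
  T(A \lhd P) \defeq MA \lhd P^\star,
  \qquad
  \eta_{A \lhd P} \defeq \eta_A \lhd \mi_P, \\
  (f \lhd g)^\dagger \defeq f^\dagger \lhd (g^\star \circ \mj_{Q,f})
  \qquad\text{for } f \lhd g : A \lhd P \to T(B \lhd Q).
\end{gather*}
\end{thm}

\begin{proof}
On shapes, the unit laws are those of~$M$. On positions, the first one is~\eqref{A3}, and the second one is $\mi_P \circ g^\star[\eta] \circ \mj_{Q,f}[\eta] = g$, which holds by \eqref{A2} and~\eqref{A4}.

Call $u : TY \to TZ$ \emph{linear} if $u \circ x^\dagger = (u \circ x)^\dagger$ for all $x : X \to TY$. Linear morphisms are closed under composition, and the remaining monad law asserts that every extension is linear. By its definition, the extension of $k \lhd l : B \lhd Q \to T(C \lhd R)$ is the composite
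\begin{equation}
  \label{eq:factors}
  T(B \lhd Q)
  \xrightarrow{\;\id \,\lhd\, l^\star\;}
  T(B \lhd R^\star[k])
  \xrightarrow{\;k^\dagger \,\lhd\, \mj_{R,k}\;}
  T(C \lhd R),
\end{equation}
so it suffices that these two factors be linear.

Each factor has the form $u = \varphi \lhd w : T(B \lhd V) \to T(B' \lhd W)$, where $\varphi \circ f^\dagger = (\varphi \circ f)^\dagger$ for all $f : A \to MB$. For $x = f \lhd g$, the morphisms $u \circ x^\dagger$ and $(u \circ x)^\dagger$ therefore agree on shapes. By~\eqref{A1}, their position maps are $g^\star$ composed with, respectively, the left and the right side of
\begin{equation}
  \label{eq:linear}
  \mj_{V,f} \circ w[f^\dagger] = (w[f])^\star \circ \mj_{W,\,\varphi \circ f}.
\end{equation}
For the first factor this equation is~\eqref{A5}, and for the second it is~\eqref{A6}.
\end{proof}

The proof does not use $\id^\star = \id$. That axiom is in fact redundant, as the second half of \eqref{A1} and \eqref{A3} give
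$\id^\star = \id^\star \circ (\mi_P)^\star \circ \mj_{P,\eta} = (\mi_P)^\star \circ \mj_{P,\eta} = \id$.

\subsection{A Converse}

Having matched the axioms with instances of the monad laws, we can also go in the other direction. Say that a monad $T$ on $\Cont(\Univ)$ \emph{lies over}~$M$ if $T(A \lhd P)$ has shapes $MA$, the shape map of $\eta_{A \lhd P}$ is~$\eta_A$, and the shape map of $(f \lhd g)^\dagger$ is~$f^\dagger$.

\begin{prop}
\label{prop:converse}
Every monad on $\Cont(\Univ)$ that lies over $M$ is induced by a unique weak Mendler-style $M$-algebra on~$\Univ$.
\end{prop}

\begin{proof}
Given such a monad $T$, define $P^\star$, $h^\star$, $\mi$, and $\mj$ by
\begin{equation}
\label{eq:recover}
\begin{aligned}
  T(A \lhd P) &= MA \lhd P^\star, &\qquad
  T(\id \lhd h) &= \id \lhd h^\star, \\
  \eta_{A \lhd P} &= \eta_A \lhd \mi_P, &
  (f \lhd \id_{Q^\star[f]})^\dagger &= f^\dagger \lhd \mj_{Q,f}.
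\end{aligned}
\end{equation}
Here $T(\id \lhd h)$ has shape map $\eta_A^\dagger = \id$. Since $f \lhd g = (f \lhd \id) \circ (\id \lhd g)$, we get
\[
  (f \lhd g)^\dagger = (f \lhd \id)^\dagger \circ T(\id \lhd g) = f^\dagger \lhd (g^\star \circ \mj_{Q,f}),
\]
so $T$ is given by the formulas of Theorem~\ref{thm:monad}. Functoriality of $T$ gives~\eqref{A1}, and naturality of $\eta$ gives~\eqref{A2}. The first unit law is~\eqref{A3}, and the second one at $f \lhd \id$ is~\eqref{A4}. Finally, the morphisms $\id \lhd l^\star$ and $k^\dagger \lhd \mj_{R,k}$ are extensions by~\eqref{eq:recover}, hence linear. Testing linearity at $x = f \lhd \id$ yields~\eqref{eq:linear} for each of them, that is, \eqref{A5} and~\eqref{A6}.

For uniqueness, we check that any algebra inducing $T$ satisfies~\eqref{eq:recover}. The equations on the left hold by definition, and the last one follows from $\id^\star = \id$. The position map of $T(\id \lhd h) = (\eta_A \lhd (h \circ \mi_P))^\dagger$ is $(h \circ \mi_P)^\star \circ \mj_{P,\eta}$, which equals $h^\star$ by \eqref{A1} and~\eqref{A3}.
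\end{proof}

Thus no weaker notion of algebra could produce further monads over~$M$.

\section{Related Work}
\label{sec:related}

The notions of comodule representation and weak Mendler-style algebra are due to Ahman and Bauer~\cite{AB}. So are Theorem~\ref{thm:monad}, and the subcategory statement of Theorem~\ref{thm:category} and Proposition~\ref{prop:functor} for containers. Their proofs are the only earlier ones we know for these statements. That a right module gives a functor on the Kleisli category is classical, being the universal property of that category in Street's formal theory of monads~\cite{Street}.

Proving associativity by showing that the elements which associate are closed under composition, and then checking generators, is the idea of Light's test for semigroups~\cite[\S1.2]{CP}. We took the word \emph{linear} from Munch-Maccagnoni's study of non-associative composition~\cite{Munch}, and \emph{tracked} from realizability. The linearity equation also defines the morphisms of algebras in the extension systems of Marmolejo and Wood~\cite{MW}. The factorisation~\eqref{eq:factors} is an instance of the familiar $y^\dagger = \mu \circ Ty$, in a form that is available before $T$ is known to be a functor.

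Equation~\eqref{eq:linear} has the form of the associativity condition on weak morphisms between two-dimensional algebras in extension form. Such morphisms are studied by Arkor, Saville and Slattery~\cite{ASS} for pseudoalgebras, and by Tarantino and Wrigley~\cite{TW} for colax algebras. Our proof needs none of this theory.

The closest relative of Proposition~\ref{prop:converse} that we know is a theorem of Aguirre, Katsumata and Kura~\cite{AKK}, who identify the Cartesian liftings of a monad to a lax slice category with monotone Eilenberg--Moore algebras. Their setting is order-theoretic, so the coherence of maps between positions does not arise.

\section{Conclusion and Future Work}
\label{sec:conclusion}

Both theorems have come down to recognising two axioms as one property of two composable maps. The proof of Theorem~\ref{thm:monad} never mentions an individual shape or position. It therefore applies unchanged to a monad on any base category, with the families replaced by the objects of a strictly indexed category over it.

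We have relied on extensional equality to identify families such as $Q^\star[f^\dagger \circ \eta]$ and~$Q^\star[f]$. In an intensional type theory these identifications become transports, and it would be interesting to see how much of the economy survives formalisation. It is also natural to look for an analogue of Proposition~\ref{prop:converse} for monads, such as the tree monad, whose shapes depend on the positions.

\end{document}
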